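\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{examp}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\FD}{\mathfrak D}
\newcommand{\A}{\mathfrak A}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\dr}{\mathsf d}
\newcommand{\ide}{\imath_\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\dder}{\mathbb D\mathrm{er}\,}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}\ }
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
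\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The universal construction of Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg conjectured that every finitely presented, bimodule coherent Calabi-Yau algebra is resolved by noncommutative symplectic DG data. As in his construction, we allow the data to be complete along the algebra being resolved. We prove the conjecture in every even dimension, for all Calabi-Yau algebras: no finite presentation, coherence or exactness is assumed. In every dimension $d\geq2$, we show that the symplectic data resolving an algebra are classified by its selfdual bimodule resolutions.

In every odd dimension $d\geq 3$ the conjecture is false, and we prove a replacement. An algebra is Calabi-Yau of dimension $d$ if and only if it is the derived intersection of the zero section with a smooth Lagrangian in a noncommutative cotangent bundle.
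\end{abstract}

\maketitle

\centerline{\sf Table of Contents}
\begin{center}
{\footnotesize\tt
\begin{tabular}{ll}
1.& Algebras and symplectic data\\
2.& Smooth thickenings\\
3.& Closed cyclic forms\\
4.& Calabi-Yau algebras of odd dimension\\
5.& A hypersurface without symplectic data\\
6.& Some homological algebra
\end{tabular}}
\end{center}

\section{Algebras and symplectic data}

\subsection{Introduction}
Let $A$ be a nonzero unital $\C$-algebra and $A^e=A\ot A^{\mathrm{op}}$. One calls $A$ \emph{Calabi-Yau} (CY) of dimension $d$ if it has a finite resolution by finitely generated projective bimodules, and $\Ext^i_{A^e}(A,A\ot A)$ is isomorphic to $A$ for $i=d$ and vanishes otherwise. A choice of the isomorphism, viewed as a class $\pi\in\HH_d(A)$, is a \emph{volume}. Throughout, $d=n+2\geq2$.

Ginzburg \cite[Theorem 3.6.4]{Gi} showed that the Hamiltonian reduction of a smooth DG algebra with a symplectic form of degree $n$ is CY of dimension $d$, provided its higher homology vanishes. He sketched a converse for \emph{friendly} CY algebras, that is, finitely presented and bimodule coherent ones. In that converse the form is nondegenerate only on homology. His Conjecture 3.6.6 asks for a form that is nondegenerate on the nose. His Conjecture 5.3.4 asks that a friendly CY algebra of dimension $3$ be the zero locus $\A(F,\alpha)$ of a closed cyclic 1-form $\alpha$ on a smooth algebra $F$.

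Structure theorems of this kind are known in local situations. Bocklandt \cite{Bo} treated graded quiver algebras of dimension at most $3$. Van den Bergh \cite{VdB} treated pseudo-compact algebras, and Keller and Liu \cite{KL} gave a relative version. These last two works use \emph{exactness}, the condition that a volume lie in the image of Connes' map $\mathrm{HC}_{d-1}\to\HH_d$. Davison \cite{Da} proved that superpotential algebras, which are built from finitely generated data, are exact, and that the group algebras of closed hyperbolic manifolds are not. Pridham \cite{Pr} described CY structures in general by forms that are closed and nondegenerate up to homotopy.

The data constructed in \cite[\S3.9]{Gi} are not finitely generated. They are completed along the kernel of the projection to $A$, and are smooth in the topological sense. This is the setting of our positive results; the algebra $A$ itself is discrete and is never completed. We will see that exactness plays no role in this setting. We determine the dimensions in which the conjectures hold, give a strict universal construction in all dimensions, and classify the symplectic data that resolve a given algebra. The statements are in \S\ref{results}.

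Several ideas are borrowed. Section \ref{thick} adapts the theory of Cuntz and Quillen \cite{CQ}. Homotopy closed forms are made strictly closed by a Poincar\'e lemma, as in the local Darboux theorems of \cite{VdB} and \cite{BBJ}, and uniqueness uses Moser's method \cite{Mo}. Section \ref{homalg} is a form of algebraic surgery \cite{Ra}. Our odd-dimensional results are modelled on the work of Eisenbud, Popescu and Walter \cite{EPW} on subschemes of codimension $3$. There, pairs of Lagrangians replace Pfaffians, and the obstruction to a symmetric resolution is placed, following Walter, in a Witt group.

\subsection{Thickenings}
A \emph{thickening} of $A$ is a graded algebra $D=\bigoplus_{r\geq0}D_r$ with graded ideals $J=J^1\supset J^2\supset\cdots$ such that
$$D/J=A\ \text{(in degree $0$)},\qquad J^k/J^l=(J/J^l)^k\ \ (k\leq l),\qquad D_r=\varprojlim\,(D/J^k)_r .$$
Morphisms of thickenings are continuous, graded, and induce the identity on $A$. Tensor products and free products are completed in each degree. Ideals and commutator subspaces are replaced by their closures, and all maps are continuous.

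A bimodule is \emph{finite projective} if it is a topological direct summand of a graded free bimodule of finite rank. We call $D$ \emph{smooth} if $\Om^1D=\ker(D\ot D\to D)$ is finite projective. If an algebra is smooth in the sense of \cite[Definition 3.5.1]{Gi} and surjects onto $A$, then its completion is a smooth thickening.

The \emph{reduction} of a bimodule $M$ is $\overline M=A\ot_DM\ot_DA$. Put $P_D=\overline{\Om^1D}$ and $N_D=J/J^2$. The cotangent sequence of \cite{CQ} reads
\begin{equation}\label{cot}
0\to N_D\to P_D\to\Om^1A\to0 .
\end{equation}
A \emph{DG thickening} has a differential $\xi$ of degree $-1$ with $\xi(D)\subset J$. It \emph{resolves} $A$ if $D\to A$ is a quasi-isomorphism.

\subsection{Noncommutative calculus}
Let $\Om D=T_D(\Om^1D)$, with de Rham differential $\dr$, and let $\DR D$ be its super-commutator quotient. We write $\DR^p_rD$ for the cyclic $p$-forms of degree $r$. Signs follow the Koszul rule for the parity of $p+r$. The Lie derivative along $\xi$ is again denoted by $\xi$, so that $\xi\dr=-\dr\xi$.

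A form has \emph{order} $\geq k$ if it comes from the $k$-th power of the ideal generated by $J$ in $\Om D$. We write $\bar\om$ for the class of $\om$ modulo forms of order $\geq1$.

Let $M^\vee$ denote the bimodule dual of $M$, and put $\dder D=(\Om^1D)^\vee$. Contraction with $\om\in\DR^2D$ is a bimodule map $\imath^\om:\dder D\to\Om^1D$, see \cite{CBEG}.

Following \cite{GS}, adjoin to $\Om D$ a free even variable $e$ of degree $0$. Let $j$ be the odd derivation that kills $D$ and $e$ and sends $\dr a$ to $ae-ea$. The reduced contraction $\ide:\DR^pD\to\Om^{p-1}D$ is defined by $j\om=e\cdot\ide\om$ modulo commutators. It anticommutes with $\dr$ and with $\xi$, and it preserves the order.

\subsection{Symplectic data and selfdual resolutions}\label{lin}
\begin{defn}
\emph{Symplectic data} of degree $n$ over $A$ consist of a smooth DG thickening $(D,\xi)$ with $P_D$ concentrated in degrees $0,\dots,n$, and a form $\om\in\DR^2_nD$, such that $\imath^\om$ is bijective and
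$$\dr\om=0,\qquad\xi\om=0,\qquad \ide\om=\dr w\quad\text{for some }w\in J\cap D_n .$$
The data are \emph{homologically symplectic} if $\imath^\om$ is only a quasi-isomorphism.
\end{defn}

The element $w$ is unique. It is a cycle, since $\dr\xi w=0$ and $\C\cap J=0$. The construction of \cite[\S3.6]{Gi} gives the DG thickening
$$\FD=D*\C[t],\qquad\deg t=n+1,\qquad\xi t=w .$$
We say that the data \emph{resolve} $A$ if $\FD$ does.

Next, let $C$ be a complex of finite projective $A$-bimodules in degrees $0,\dots,d$. Let $C^\dagger$ be the dual complex, with $C^\dagger_i=(C_{d-i})^\vee$. The $d$-cycles of $C\ot_{A^e}C$ are the chain maps $\phi:C^\dagger\to C$. We identify $C^{\dagger\dagger}$ with $C$ so that the flip of the tensor factors becomes $\phi\mapsto\phi^\dagger$. Symmetrization identifies the selfadjoint chain maps with the $d$-cycles of $S^2C$, the coinvariants of the flip.

\begin{defn}
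Let $C$ as above be a resolution of $A$, with $C_0=AeA=A\ot A$ augmented by multiplication. Let $\phi:C^\dagger\to C$ be a selfadjoint quasi-isomorphism. We call $(C,\phi)$ a \emph{selfdual resolution} if $\phi$ is bijective, and a \emph{weakly selfdual resolution} if $\phi$ is bijective in degree $0$.
\end{defn}

In both cases $A$ is CY and the class of $\phi$ is a volume. Isomorphisms of such pairs are required to be the identity on $C_0$.

A smooth DG thickening $B$ has an extended cotangent complex $C(B)$. It is given by $C_0=AeA$ and $C_{i+1}=(P_B)_i$, with differential $\pa=\xi+j$. For (homologically) symplectic data, put
$$C=C(\FD),\qquad\phi=\bar\om+e\cdot\overline{\dr t}\in S^2C .$$
We have $\pa\phi=e\cdot(\overline{\ide\om}-\overline{\dr w})=0$. The map $\phi$ is bijective in degrees $0$ and $d$. In the other degrees it is the reduction of $\imath^\om$. We call $(C,\phi)$ the \emph{linearization} of the data.

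\subsection{Lagrangians}\label{lagr}
Let $d=2m+1\geq3$. Call a smooth DG thickening $K$ \emph{short} if $P_K$ is concentrated in degrees $0,\dots,m-1$. Let $Y$ be the DG bimodule $\dder K$, shifted so that the canonical element $\theta\in Y\ot_{K^e}\Om^1K$ is a cycle of degree $n-1$. The algebra $T^*K=T_KY$ and the form $\dr\theta$ are symplectic data of degree $n-1$, with moment element $w_K=-\ide\theta\in Y$. The associated DG algebra is
$$T^*K*\C[s]=T_K(Y^+),\qquad Y^+=Y\oplus KsK,\qquad\xi s=w_K .$$
It is a complete version of Keller's Calabi-Yau completion \cite{Ke}.

\begin{defn}
A \emph{Lagrangian} is a morphism of DG thickenings $g:T^*K\to L$, with $K$ and $L$ short, such that $g(\dr\theta)=0$ and the sequence
\begin{equation}\label{lagseq}
0\to P_L^\vee[n-1]\to P_{T^*K}\to P_L\to0
\end{equation}
is exact. Here the second map is induced by $g$, and the first is its adjoint with respect to $\dr\theta$.
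\end{defn}

Since $\dr g(w_K)=0$, we have $g(w_K)=0$, and we extend $g$ by $g(s)=0$. The \emph{derived intersection} of $g$ with the zero section $Y^+\mapsto 0$ is the smooth DG thickening
$$\FD(g)=T_L\big(L\ot_K\Sigma Y^+\ot_KL\big),\qquad\xi(\Sigma y)=g(y)-\Sigma\xi y,$$
where $\Sigma$ raises degrees by one.

\begin{examp}\label{graph}
For $d=3$, the algebras $K$ and $L$ sit in degree $0$, and $H_0\FD(g)=L/(g(Y))$. Suppose that $g$ identifies $K$ with $L$, and call this algebra $F$. Then $\alpha=g(\theta)$ is a closed 1-form on $F$ with $\ide\alpha=0$, and $g|_Y$ is contraction with $\alpha$. So $H_0\FD(g)$ is the algebra $\A(F,\alpha)$ of \cite[\S5.1]{Gi}.\hfill$\lozenge$
\end{examp}

\subsection{Main results}\label{results}

\begin{thm}[Universal construction]\label{main}
Let $A$ be any algebra and $d\geq2$.

{\sf(i)} Let $d$ be even. Then $A$ is CY of dimension $d$ if and only if it is resolved by symplectic data of degree $d-2$. Every volume on $A$ arises from such data.

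{\sf(ii)} Let $d$ be odd. Then $A$ is CY of dimension $d$ if and only if it is resolved by $\FD(g)$ for some Lagrangian $g$. In this case $A$ is also resolved by homologically symplectic data.
\end{thm}

The theorem applies to the coordinate ring of any smooth affine Calabi-Yau variety of dimension $d\geq 2$, and to its function field. It applies to the group algebra of any closed oriented aspherical $d$-manifold, including the hyperbolic ones studied in \cite{Da}.

A \emph{stabilization} of a selfdual resolution is its orthogonal sum with an acyclic selfdual complex of finite projective bimodules in degrees $1,\dots,d-1$. Part (i) of the next theorem transfers this notion to symplectic data. For $d=3$, an example is the addition of the square of a new variable to a potential.

\begin{thm}[Classification]\label{class}
Let $A$ be any algebra and $d\geq2$.

{\sf(i)} Linearization is a bijection between isomorphism classes of symplectic data of degree $d-2$ resolving $A$ and isomorphism classes of selfdual resolutions of $A$ of length $d$.

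{\sf(ii)} Two symplectic data resolving $A$ give the same volume if and only if they have isomorphic stabilizations.
\end{thm}

There are no nontrivial stabilizations when $d=2$. So we obtain the following.

\begin{cor}
Let $A$ be a CY algebra of dimension $2$ with volume $\pi$. Up to isomorphism, there is exactly one smooth symplectic thickening $(D,\om)$ whose data resolve $A$ and give the volume $\pi$. In particular $A=D/(w)$.\qed
\end{cor}

\begin{cor}\label{three}
{\sf(i)} An algebra $A$ is CY of dimension $3$ if and only if $A=L/(g(Y))$ for a Lagrangian $g$ as in Example \ref{graph}, not necessarily identifying $K$ with $L$, and $\Ext^i_{A^e}(A,A\ot A)=0$ for $i=0,1$.

{\sf(ii)} A CY algebra of dimension $3$ has the form $\A(F,\alpha)$, with $F$ a smooth thickening, if and only if it has a selfdual resolution.
\end{cor}

The distinction between even and odd dimensions cannot be avoided.

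\begin{thm}\label{counter}
For $d\geq2$, the algebra
$$A_d=\C[u,x_1,\dots,x_d]\big/(u\,x_1\cdots x_d-x_1-\dots-x_d-1)$$
is a friendly CY algebra of dimension $d$, and it is not exact. If $d$ is odd, then $A_d$ is not resolved by any symplectic data, completed or not. The algebra $A_3$ is not of the form $\A(F,\alpha)$, whether or not $F$ is completed.
\end{thm}

Thus Conjecture 3.6.6 of \cite{Gi}, for complete data, holds in dimension $d$ exactly when $d$ is even. Conjecture 5.3.4 is false. It becomes true once graphs of closed 1-forms are replaced by arbitrary Lagrangians.

\section{Smooth thickenings}\label{thick}

We use three consequences of completeness without further comment. Finite projective $A$-bimodules lift to any thickening, because idempotents do. A map between summands of completed free bimodules is surjective, resp.\ bijective, if its reduction is. A complete filtered complex has $H_r=0$ if each graded piece has $H_r=0$.

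\subsection{Graded thickenings}
Since $\Om^1A$ is free on either side, the sequence \eqref{cot} splits on either side. So $N_D$ is left and right projective when $D$ is smooth. Its tensor powers are taken over $A$.

\begin{lem}\label{graded}
Let $D$ and $D'$ be smooth thickenings.

{\sf(i)} Multiplication gives isomorphisms $N_D^{\ot k}\cong J^k/J^{k+1}$.

{\sf(ii)} Any graded bimodule map $P_D\to P_{D'}$ over $\Om^1A$ is induced by a morphism $D\to D'$. A morphism is surjective, resp.\ bijective, if the induced map $P_D\to P_{D'}$ is.

{\sf(iii)} Let $P$ be a nonnegatively graded finite projective bimodule with a graded surjection to $\Om^1A$. Then $P\cong P_D$ over $\Om^1A$ for some smooth thickening $D$.
\end{lem}

\begin{proof}
(i) Put $M=\Om^1D\ot_DA$. By smoothness, $J^kM/J^{k+1}M=\gr^kD\ot_AP_D$. The map $J\to M$, $x\mapsto\dr x\ot1$, is left $D$-linear, so it induces a map $\gr^{k+1}D\to\gr^kD\ot_AP_D$. The composite
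$$\gr^kD\ot_AN_D\twoheadrightarrow\gr^{k+1}D\to\gr^kD\ot_AP_D$$
comes from the left split inclusion $N_D\subset P_D$. Hence the first arrow is injective.

(ii) For a bimodule $P$ over $\Om^1A$, put
$$E(P)=\{(a,p)\in A\oplus P\mid p\text{ maps to }\dr a\}.$$
This is a subalgebra of the trivial square zero extension. By \eqref{cot}, $D/J^2\cong E(P_D)$. So the given map defines a morphism $D\to D'/J'^2$. The obstructions to lifting it to the successive quotients $D'/J'^k$ are continuous Hochschild 2-cocycles on $D$. They are coboundaries, because $\Om^1D$ is projective. The second assertion follows from \eqref{cot} and (i).

(iii) Choose a free graded algebra surjecting onto $E(P)$, and let $G$ be its completion along the kernel $J_G$ of the map to $A$. Then $\Om^1G$ is a completed free bimodule, possibly of infinite rank, and $P_G\to P$ is onto. Lift $P$ to a finite projective $G$-bimodule $\tilde P$. Lifting the surjection and splitting it, we get $\Om^1G=\tilde P\oplus Z$ with $\overline Z\subset N_G$. Lift this inclusion to a bimodule map $\rho:Z\to J_G$, and put $D=G/(\rho Z)$.

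Then $\Om^1D$ is the cokernel of
$$\dr\rho:\ D\ot_GZ\ot_GD\to D\ot_G(\tilde P\oplus Z)\ot_GD .$$
The second component of $\dr\rho$ reduces to the identity, so it is invertible. Therefore $\Om^1D\cong D\ot_G\tilde P\ot_GD$.
\end{proof}

If $B$ is smooth and $V$ is a nonnegatively graded finite projective $B$-bimodule, then $T=T_BV$ is smooth. Indeed, there is the standard split exact sequence
\begin{equation}\label{tensor}
0\to T\ot_B\Om^1B\ot_BT\to\Om^1T\to T\ot_BV\ot_BT\to0 .
\end{equation}
By Lemma \ref{graded}, every smooth thickening therefore has the form
\begin{equation}\label{normal}
D\cong T_F(V_1\oplus V_2\oplus\cdots).
\end{equation}
Here $F=D_0$ is smooth, and $V_r$ is a finite projective $F$-bimodule with reduction $(P_D)_r$.

\subsection{DG thickenings}
\begin{prop}\label{dg}
{\sf(i)} A smooth DG thickening $D$ resolves $A$ if and only if $P_D$ is a resolution of $\Om^1A$.

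{\sf(ii)} Let $D$ be a smooth thickening. Any differential that makes $P_D$ a resolution of $\Om^1A$ is induced by a differential on $D$.

{\sf(iii)} Let $D,D'$ be smooth DG thickenings resolving $A$. Any isomorphism of resolutions $P_D\cong P_{D'}$ is induced by an isomorphism of DG thickenings.
\end{prop}

\begin{proof}
Write $P=P_D$ and $N=N_D$. Note that $P$ resolves $\Om^1A$ exactly when $N$ is acyclic.

(i) If $N$ is acyclic, then so are the complexes $N^{\ot k}$, $k\geq1$, and hence so is $J$. Conversely, let $J$ be acyclic. Suppose that $r$ is the least degree with $H_r(N)\neq0$. Then $r\geq1$, because $H_0(J)$ surjects onto $H_0(N)$. By one-sided projectivity, $N^{\ot k}$ has no homology below degree $kr$. Hence $J^2$ has none in degrees $\leq r$, and $H_r(N)=H_r(J)=0$. This is a contradiction.

(ii) Let $\mathcal V^k$ be the space of graded derivations $D\to J^k$. By smoothness,
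$$\mathcal V^k/\mathcal V^{k+1}=\Hom_{A^e}(P,N^{\ot k}).$$
The differential of $P$ takes values in $N$, so it is induced by some $\xi\in\mathcal V^1$ of degree $-1$. The operator $[\xi,-]$ induces the usual differential on the Hom complex. This complex is acyclic for $k\geq1$.

The derivation $\xi^2$ lies in $\mathcal V^2$. Suppose that $\xi^2\in\mathcal V^k$ with $k\geq2$. Since $[\xi,\xi^2]=0$, there is $\eta\in\mathcal V^k$ with $\xi^2+[\xi,\eta]\in\mathcal V^{k+1}$. As $\eta^2\in\mathcal V^{2k-1}$, we get $(\xi+\eta)^2\in\mathcal V^{k+1}$. These corrections converge.

(iii) By Lemma \ref{graded}(ii) we may assume that $D=D'$, with differentials $\xi,\xi'$ such that $\xi'-\xi\in\mathcal V^k$ for some $k\geq2$. The identity $[\xi,\xi'-\xi]=-(\xi'-\xi)^2$ shows that $\xi'-\xi$ is a cycle modulo $\mathcal V^{k+1}$. So it is congruent to $[\xi,\eta]$ for some $\eta\in\mathcal V^k$ of degree $0$. Replace $\xi$ by $\exp(-\eta)\,\xi\exp(\eta)$ and repeat.
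\end{proof}

In particular, the linearization of symplectic data resolving $A$ is a selfdual resolution.

\section{Closed cyclic forms}

\subsection{Making a form closed}
In this subsection $\FD$ is any smooth DG thickening that resolves $A$, with $P=P_\FD$ in degrees $\leq n+1$. Then $A$ has a projective bimodule resolution of length $d$, so $\HH_i(A)=0$ for $i>d$.

\begin{lem}\label{vanish}
Let $p\geq1$.

{\sf(i)} The forms of order $\geq1$ are an acyclic subcomplex of $(\DR^p\FD,\xi)$.

{\sf(ii)} We have $H_0(\DR^p\FD,\xi)=\DR^pA$. If $r\geq1$ and $p+r>d$, then $H_r(\DR^p\FD,\xi)=0$.
\end{lem}

\begin{proof}
The space $\DR^p\FD$ is obtained from $\Om^p\FD/[\FD,\Om^p\FD]$ by taking coinvariants under a cyclic group, which is an exact operation. Filter the latter space by order. By smoothness and Lemma \ref{graded}(i), the associated graded complex is
$$(P\ot_AT_AN_\FD)^{\ot_Ap}\ot_{A^e}A .$$
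A summand containing a factor $N_\FD$ has the form $P\ot_{A^e}X$ with $X$ acyclic. This proves (i).

The complex $P^{\ot_Ap}$ is a projective bimodule resolution of $\Om^pA$. So the piece of order $0$ has homology $\Tor_r^{A^e}(\Om^pA,A)$. For $r\geq1$ this is $\HH_{p+r}(A)$, because $\Om^pA$ is the $p$-th syzygy in the normalized bar resolution. This proves (ii).
\end{proof}

The next proposition is the point at which completeness takes the place of exactness.

\begin{prop}\label{key}
Let $r\geq n$ and $\beta\in\DR^2_r\FD$. If $\dr\beta$ is a $\xi$-boundary, then there is $\gamma\in\DR^2_{r+1}\FD$ of order $\geq1$ such that $\dr(\beta+\xi\gamma)=0$.
\end{prop}

\begin{proof}
On forms of degree $q>0$, let $h$ be $1/q$ times the contraction with the Euler derivation $a\mapsto\deg(a)\,a$. Then $\dr h+h\dr=\Id$. The operator $h$ raises the order, because the Euler derivation takes values in $J$.

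We need a second filtration. Say that $a_0\,\dr a_1\cdots\dr a_p$ has \emph{weight} $\geq\sum k_i$ if $a_i\in J^{k_i}$. For each $p$, this filtration defines the topology of $\DR^p\FD$. It is preserved by $\dr$, $\xi$ and $h$. Since $N_\FD$ lies in degrees $\leq n+1$, Lemma \ref{graded}(i) shows that
\begin{equation}\label{weight}
\text{every form of degree $q$ has weight $\geq q/(n+1)$.}
\end{equation}

Put $\beta_0=\beta$. We choose $\beta_i\in\DR^{2+i}_{r+i}\FD$ so that
$$\dr\beta_i+\xi\beta_{i+1}=0,\qquad i\geq0 .$$
The form $\beta_1$ exists by hypothesis. For $i\geq1$ we have $\xi\dr\beta_i=-\dr\xi\beta_i=\dr^2\beta_{i-1}=0$. So $\beta_{i+1}$ exists by Lemma \ref{vanish}(ii).

By \eqref{weight}, the series
$$\tilde\beta_l=\sum_{i\geq0}(-\xi h)^i\beta_{i+l}\in\DR^{2+l}_{r+l}\FD$$
converge. They satisfy $\tilde\beta_l=\beta_l-\xi h\tilde\beta_{l+1}$, and in particular $\xi\tilde\beta_l=\xi\beta_l$. Therefore
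$$\dr\tilde\beta_l=\dr\beta_l+\xi(\Id-h\dr)\tilde\beta_{l+1}=-\xi h\,\dr\tilde\beta_{l+1}.$$
Thus $\dr\tilde\beta_0=(-\xi h)^l\,\dr\tilde\beta_l$ has weight $\geq l/(n+1)$ for every $l$, and so it is zero. Take $\gamma=-h\tilde\beta_1$.
\end{proof}

\subsection{Moser's argument}
\begin{lem}\label{moser}
Let $(D,\om,\xi)$ be symplectic data of degree $r$ over $A$, not necessarily resolving $A$. Let $\la\in\DR^1_rD$ have order $\geq2$, and suppose that $\xi\la=0$. Then there is a DG automorphism $\rho$ of $D$, equal to the identity modulo $J^2$, with $\rho(\om)=\om+\dr\la$.
\end{lem}

\begin{proof}
Let $\la$ have order $\geq k$, where $k\geq2$. Tensor the isomorphism $\imath^\om$ over $D^e$ with $J^k$. We find that $v\mapsto i_v\om$ is a bijection from derivations $D\to J^k$ to cyclic 1-forms of order $\geq k$. Let $v$ be the derivation of degree $0$ with $i_v\om=\la$. Since $\xi\om=0$ and $\xi\la=0$, we have $i_{[\xi,v]}\om=0$, so $[\xi,v]=0$.

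The Lie derivative $\mathcal L_v$ raises the order by $k-1$, and $\mathcal L_v\om=\dr\la$. Hence
$$\om+\dr\la=\exp(v)(\om)+\dr\la',\qquad\la'=-\sum_{i\geq1}\frac{\mathcal L_v^{\,i}\la}{(i+1)!}.$$
Here $\la'$ is a $\xi$-cycle of order $\geq k+1$. Repeat the argument with $\exp(v)(\om)$ and $\la'$. The composites of the resulting automorphisms converge.
\end{proof}

\subsection{Proof of Theorem \ref{class}(i)}
Surjectivity is contained in the following result.

\begin{prop}\label{integrate}
Every weakly selfdual resolution $(C,\phi)$ is the linearization of homologically symplectic data resolving $A$. The data are symplectic if $(C,\phi)$ is selfdual.
\end{prop}

\begin{proof}
Put $P_i=C_{i+1}$ for $i\geq0$. Write $\phi=\phi'+e\cdot\tau$, where $\phi'$ does not involve $C_0$. Since $\phi$ is bijective in degree $0$, the element $\tau$ is a basis of the bimodule $P_{n+1}$. The equation $\pa\phi=0$ says that $\phi'$ is a cycle for the differential of $P$, and that
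\begin{equation}\label{moment}
\ide\phi'=-\pa\tau .
\end{equation}

\step1
Let $D$ be a smooth thickening with $P_D=P_{\leq n}$. Put $\FD'=D*\C[t']$ with $\deg t'=n+1$, so that $P_{\FD'}\cong P$. By Proposition \ref{dg}, the differential of $P$ lifts to a differential $\xi$ on $\FD'$, and $\FD'$ resolves $A$. The subalgebra $D$ is generated by the elements of $\FD'$ of degree $\leq n$, so it is stable under $\xi$. Forms of degree $\leq n$ on $\FD'$ and on $D$ are the same. By Lemma \ref{vanish}(i), we can lift $\phi'$ to a $\xi$-cycle $\beta\in\DR^2_n\FD'$.

\step2
We claim that the $\xi$-cycle $\dr\beta\in\DR^3_n\FD'$ is a boundary. For $n\geq1$ this is Lemma \ref{vanish}(ii).

For $n=0$, its homology class is $\dr\beta_A\in\DR^3A$, where $\beta_A$ is the image of $\beta$ in $\DR^2A$. By \eqref{moment}, $\ide\beta_A=0$, so $\ide\dr\beta_A=0$. According to \cite[Theorem 4.1.1]{GS}, for any algebra $A$ the kernel of $\ide:\DR^pA\to\Om^{p-1}A$ is isomorphic to $\HH_p(A)$. Here $\HH_3(A)=0$, and the claim follows.

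Proposition \ref{key} now gives a form $\om=\beta+\xi\gamma\in\DR^2_nD$ with $\dr\om=0$, $\xi\om=0$ and $\bar\om=\phi'$.

\step3
The 1-form $\ide\om$ is closed. The kernel of $\dr$ on $\Om^1D=D\ot(D/\C)$ is $\dr D$, so $\ide\om=\dr w$ for some $w\in D_n$. If $n\geq1$, then $w\in J$. If $n=0$, then \eqref{moment} shows that the image of $w$ in $A$ is a scalar, and we subtract it.

The map $\phi$ is a quasi-isomorphism which is bijective in degrees $0$ and $d$. Hence its middle part, the reduction of $\imath^\om$, is a homotopy equivalence. Tensoring over $A^e$ with $\gr D^e$, we see that $\gr\imath^\om$ is a quasi-isomorphism. So $\imath^\om$ is one as well. If $\phi$ is bijective, then so is $\imath^\om$.

Finally, form $\FD=D*\C[t]$ with $\xi t=w$. By \eqref{moment}, $\xi\,\overline{\dr t}=-\ide\phi'=\pa\tau$. So the assignment $\overline{\dr t}\mapsto\tau$ identifies the linearization with $(C,\phi)$. By Proposition \ref{dg}(i), the data resolve $A$.
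\end{proof}

To prove injectivity, let $(D,\om,\xi)$ and $(D',\om',\xi')$ be symplectic data resolving $A$, with isomorphic linearizations. Proposition \ref{dg}(iii) lifts the isomorphism to a DG isomorphism $D*\C[t]\cong D'*\C[t]$. This carries $D$ onto $D'$, because these subalgebras are generated by the elements of degree $\leq n$. So we may assume that $D=D'$, $\xi=\xi'$ and $\bar\om=\bar\om'$.

By Lemma \ref{vanish}(i), $\om'-\om=\xi\beta$ for some $\beta\in\DR^2_{n+1}\FD$ of order $\geq1$. The form $\dr\beta$ is a $\xi$-cycle, hence a boundary by Lemma \ref{vanish}(ii). By Proposition \ref{key} we may therefore assume that $\dr\beta=0$. Then $\beta=\dr h\beta$, and
$$\om'-\om=\dr\la,\qquad\la=-\xi h\beta\in\DR^1_nD .$$
The form $\la$ is a $\xi$-cycle of order $\geq2$. Lemma \ref{moser} gives a DG automorphism of $D$ that carries $\om$ to $\om'$.\qed

\subsection{Proof of Theorem \ref{main}(i)}
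The following result will be proved in \S\ref{surgpf}.

\begin{prop}\label{surgery}
Let $A$ be CY of dimension $d\geq2$, and put $m=\lfloor d/2\rfloor$. Every volume is represented by a weakly selfdual resolution $(C,\phi)$ such that $\phi$ is bijective in all degrees $i<m$ and $i>d-m$.
\end{prop}

For even $d$, this $\phi$ is a quasi-isomorphism that is bijective in all degrees but one. So it is bijective, and Proposition \ref{integrate} gives the required data. The converse holds because the linearization of data resolving $A$ is a selfdual resolution.\qed

For odd $d$, the same two propositions give the homologically symplectic data claimed in Theorem \ref{main}(ii).

\section{Calabi-Yau algebras of odd dimension}

In this section $d=2m+1$ and $n=2m-1$, with $m\geq1$.

\subsection{From Lagrangians to CY algebras}\label{easy}
This direction is a strict instance of the gluing of relative Calabi-Yau structures, cf.\ \cite{BD}. We give the short argument.

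Let $g:T^*K\to L$ be a Lagrangian. Let $H=C(T_KY^+)$, a selfdual complex of length $d-1$. Let $Z_K$ and $Z_L$ be the kernels of the surjections from $H$ to $C(K)$ and to $C(L)$, given by the zero section and by $g$. Exactness of \eqref{lagseq} shows that the duality of $H$ identifies $Z_L$ with $C(L)^\vee[d-1]$. In the same way, $Z_K\cong C(K)^\vee[d-1]$. Hence
$$C(\FD(g))=\cone\big(Z_K\to C(L)\big),\qquad C(\FD(g))^\dagger\cong\cone\big(Z_L\to C(K)\big).$$
Both complexes are quasi-isomorphic to $\cone(Z_K\oplus Z_L\to H)$. If $\FD(g)$ resolves $A$, then so does $C(\FD(g))$, by Proposition \ref{dg}(i). Thus $A$ is CY of dimension $d$.

\subsection{Proof of Theorem \ref{main}(ii)}\label{oddpf}
Let $A$ be CY. Take $(C,\phi)$ as in Proposition \ref{surgery}, and let $(D,\om,\xi)$ be homologically symplectic data with this linearization. Put $P=P_\FD$. Let $\varphi:P_m^\vee\to P_{m-1}$ be the component of $\phi$ in degree $m$. Cancelling the bijective components of $\phi$ in its cone, we get an exact sequence
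\begin{equation}\label{middle}
0\to P_{m-1}^\vee\xrightarrow{(\pm\pa^\vee,\,\pm\varphi^\vee)}P_m^\vee\oplus P_m\xrightarrow{(\varphi,\,\pa)}P_{m-1}\to0 .
\end{equation}

Write $D$ as in \eqref{normal}. Put
$$L=T_F(V_1\oplus\dots\oplus V_{m-1}),\qquad M=L\ot_F(V_m\oplus\dots\oplus V_n)\ot_FL .$$
Then $L$ is a short DG subalgebra, and $D=T_LM$. Since $2m>n$, a form of degree $\leq n$ has no terms with more than one letter from $M$.

\step1 \emph{A primitive of $\om$.}
Write $\om=\om_0+\om_1$ according to the number of letters from $M$. Both summands are closed. Let $E$ be the derivation that counts these letters. Put
$$\la_0=h\om_0\in\DR^1_nL,\qquad\la_1=i_E\om_1\in M\ot_{L^e}\Om^1L,\qquad\la=\la_0+\la_1 .$$
Then $\dr\la=\om$, and so $w=-\ide\la$. Since $2(m-1)<n$, we have $\bar\om_0=0$. Hence $\la_0$ has order $\geq2$, and the class of $\la_1$ in $\overline M\ot_{A^e}P_L$ is $\bar\om$.

The form $\xi\la$ is closed. It lies in $D\ot_{L^e}\Om^1L$, so it is killed by $i_E$. By Cartan's formula it is killed by the Lie derivative along $E$. Therefore
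\begin{equation}\label{basic}
\xi\la\in\DR^1L .
\end{equation}

\step2 \emph{The algebra $K$.}
We construct a short DG thickening $K$, a morphism $f:K\to L$, and an element $\la'\in M\ot_{K^e}\Om^1K$ of degree $n$, with the following properties.
\begin{enumerate}
\item[(a)] The map $P_K\to P_L$ is the identity in degrees $<m-1$, and is $\varphi$ in degree $m-1$.
\item[(b)] The class of $\la'$ defines an isomorphism $P_K^\vee[n]\cong\overline M$, which is the identity of $P_m$ in degree $m$.
\item[(c)] In $D\ot_{K^e}\Om^1K$, the element $\xi\la'$ lies in $L\ot_{K^e}\Om^1K$.
\item[(d)] The form $\nu=\la-f(\la')$ has order $\geq2$. If $m\geq2$, it lies in $\DR^1L$.
\end{enumerate}

Let $m=1$. The composite $P_1^\vee\to P_0\to\Om^1A$ is onto, by \eqref{middle}. Lemma \ref{graded} gives $K$ in degree $0$ with $P_K=P_1^\vee$, and a morphism $f$ inducing $\varphi$. Let $\la'$ be any lift of the canonical element of $P_1\ot_{A^e}P_1^\vee$. Then (c) holds because $D_0=L$, and (d) holds because $f(\la')$ and $\la$ have the same class in $P_1\ot_{A^e}P_0$.

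Let $m\geq2$, and put $B=T_F(V_1\oplus\dots\oplus V_{m-2})$. By \eqref{tensor} there is an exact sequence
$$0\to M\ot_{B^e}\Om^1B\to M\ot_{L^e}\Om^1L\to M\ot_{F^e}V_{m-1}\to0 .$$
In degree $n$, its last term is $V_m\ot_{F^e}V_{m-1}$. So $\la_1$ defines a bimodule map $f:V_m^\vee\to V_{m-1}$ that lifts $\varphi$. Put
$$K=T_F(V_1\oplus\dots\oplus V_{m-2}\oplus V_m^\vee),$$
with $V_m^\vee$ in degree $m-1$. Extend the differential of $B$ by $\xi q=\xi f(q)\in B$ for $q\in V_m^\vee$. Then $f$ extends to a DG morphism $K\to L$ that is the identity on $B$.

The analogous exact sequence for $K$ has the same first term. Hence there is a unique $\la'$ with $f(\la')=\la_1$ that projects to the canonical element of $V_m\ot_{F^e}V_m^\vee$. Property (a) is clear, (b) holds because $\phi$ is bijective outside the two middle degrees, and (d) holds with $\nu=\la_0$. In degree $n-1$ the last terms of both sequences vanish, so $f$ identifies their middle terms. Thus the $M$-component of $\xi\la'$ is that of $\xi\la_1=\xi\la-\xi\la_0$. It is zero by \eqref{basic}, which proves (c).

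\step3 \emph{The Lagrangian.}
Use the notation of \S\ref{lagr}. Let $\ell:Y\to M$ be the $K$-bimodule map of degree $1$ with $(\ell\ot1)\theta=\la'$. Put $g_0=\xi\ell+\ell\xi:Y\to J$. This is a chain map, and $(g_0\ot1)\theta=\xi\la'$. By (c) it takes values in $L$. Together with $f$, it defines a DG morphism $g_0:T^*K\to L$ with
$$g_0(\theta)=\xi\la-\xi\nu .$$
The induced map $P_{T^*K}\to P_L$ is bijective in degrees $<m-1$. In degree $m-1$ it is $(\varphi,\pm\pa)$. So it is onto, by \eqref{middle}. Passing to associated graded spaces, we see that any form of order $\geq2$ on $L$ lifts to a form of order $\geq2$ on $T^*K$.

There is a $\xi$-cycle $\mu\in\DR^1_{n-1}(T^*K)$ of order $\geq2$ with $g_0(\mu)=\xi\nu$. Indeed, for $m=1$ the differential of $T^*K$ is zero, and we lift $\xi\nu$. For $m\geq2$ we lift $\nu$ and apply $\xi$. Lemma \ref{moser} gives an automorphism $\rho$ of $T^*K$ with $\rho(\dr\theta)=\dr(\theta+\mu)$. Put $g=g_0\circ\rho$. Then $g$ agrees with $g_0$ modulo $J^2$, and
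$$g(\dr\theta)=\dr\xi\la=-\xi\om=0 .$$

In particular, \eqref{lagseq} is a complex. It is exact in degrees $<m-1$ by (a), and in degrees $>m-1$ by duality. In degree $m-1$ it is the sequence \eqref{middle}, up to the signs of the components. These signs do not affect exactness. For if the relative sign in the first map of \eqref{middle} is changed and the result is still a complex, then the involution $\mathrm{diag}(1,-1)$ preserves the kernel of the second map. Thus $g$ is a Lagrangian.

\step4 \emph{The intersection.}
Extend $\ell$ to $Y^+\to\FD$ by $\ell(s)=t$. Modulo $J^2$, property (d) gives
$$\ell(\xi s)=-\ell(\ide\theta)=\ide f(\la')\equiv\ide\la=-w=-\xi t .$$
So $g\equiv\xi\ell+\ell\xi$ modulo $J^2$ on all of $Y^+$. Therefore the inclusion of $P_L$ and the assignment $\dr\Sigma y\mapsto\dr\ell(y)$ define a chain map
$$P_{\FD(g)}=P_L\oplus\Sigma\overline{Y^+}\longrightarrow P .$$
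It is bijective by (b). By Proposition \ref{dg}(i), $\FD(g)$ resolves $A$.\qed

\subsection{Proof of Corollary \ref{three}}
Let $C$ be a complex of finite projective bimodules in degrees $0,\dots,3$, with $H_0(C)=A$ and $H_1(C)=0$. Suppose that $C$ is quasi-isomorphic to $C^\dagger$. Then
$$H_{3-i}(C)\cong\Ext^i_{A^e}(A,A\ot A),\qquad i=0,1 .$$
So $C$ is a resolution of $A$ if these two groups vanish. This is the argument of \cite[Theorem 5.3.1]{Gi}.

If $A=L/(g(Y))$, the observation applies to $C(\FD(g))$, by \eqref{cot} and \S\ref{easy}. Together with Theorem \ref{main}(ii), this proves (i).

If $A=\A(F,\alpha)$, it applies to the linearization of the symplectic data on $T_F(\Sigma\,\dder F)$ defined by $\alpha$, see \cite[\S5.2]{Gi}. This gives a selfdual resolution. Conversely, run the construction of \S\ref{oddpf} on a selfdual resolution. Then $\varphi$ is bijective, so $g$ restricts to an isomorphism $K\to L$ by Lemma \ref{graded}(ii). Example \ref{graph} completes the proof.\qed

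\section{A hypersurface without symplectic data}

\subsection{Volumes}
We prove Theorem \ref{counter}. Let $A=A_d$, let $X=\operatorname{Spec}A$, and let $p$ be the defining polynomial. It is irreducible, being linear in $u$ with coprime coefficients. Where $\pa p/\pa u=0$, some $x_i$ vanishes, and then $\pa p/\pa x_l=-1$ for $l\neq i$. So $X$ is smooth. Its Poincar\'e residue form is, up to sign,
$$\pi=\frac{dx_1\wedge\dots\wedge dx_d}{x_1\cdots x_d}.$$
Thus $A$ is CY. It is friendly because $A\ot A$ is noetherian.

The open set $x_1\cdots x_d\neq0$ is the torus with coordinates $x_i$. So any unit of $A$ is a scalar times a Laurent monomial. For each $i$ there is a point of $X$ where $x_i$ vanishes and no other $x_l$ does. Hence the units are the nonzero scalars, and the only volumes are the nonzero multiples of $\pi$. The image of Connes' map consists of exact forms, while $\pi$ has a nonzero integral over the compact torus. So $A$ is not exact.

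Now let $d=2m+1$. Symplectic data resolving $A$ give a selfdual resolution. For complete data this is Proposition \ref{dg}(i), and for uncompleted data it follows in the same way from \cite[Proposition 3.7.7(i)]{Gi}. A presentation $A_3=\A(F,\alpha)$ gives one too, by completing $F$ and applying Corollary \ref{three}(ii). It therefore suffices to show that $A$ has no selfdual resolution $(C,\phi)$. Suppose that it has one.

\subsection{A Witt class}
We use Balmer's Witt group $W$ of a triangulated category with duality $\#$, with $2$ invertible \cite{Ba}. A symmetric space $\psi:E\cong E^\#$ is \emph{neutral} if it is the cone of a symmetric morphism for the shifted duality. In that case there is an exact triangle beginning with $G\xrightarrow{a}E\xrightarrow{a^\#\psi}G^\#$. A space has class zero in $W$ exactly when its sum with some neutral space is neutral. The localization theorem (\cite{Ba}, \cite[Theorem 2.1]{BW}) says that
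$$W(\mathcal S)\to W(\mathcal T)\to W(\mathcal T/\mathcal S)$$
is exact for a thick subcategory $\mathcal S\subset\mathcal T$ that is stable under the duality. Our categories will be bounded derived categories of coherent sheaves.

\step1
Let $\Bbbk=\C(t_1,\dots,t_d)$ and $S=\Bbbk[z_1^{\pm1},\dots,z_d^{\pm1}]$. Let $\sigma$ be the $\Bbbk$-linear involution $z_i\mapsto t_i/z_i$. The map
$$A\ot A\to S,\qquad x_i\ot1\mapsto z_i,\quad1\ot x_i\mapsto t_i/z_i,$$
is a localization, and it takes the flip to $\sigma$. It takes the diagonal bimodule to the field
$$\mathbb E=S/(z_i^2-t_i)_{i=1,\dots,d}=\C(z_1,\dots,z_d).$$

Put $U_k=\mathbb G_m^k\times(\mathbb P^1)^{d-k}$ over $\Bbbk$. Thus $U_d=\operatorname{Spec}S$, and $U_0$ is projective. The involution $\sigma$ extends to each $U_k$. Equip $D^b(\operatorname{Coh}U_k)$ with the duality
$$E^\#=R\mathcal{H}om(\sigma^*E,\,\om_{U_k}[d]).$$
Trivialize the canonical bundle of $U_d$ by $\bigwedge_idz_i/z_i$. Then $\phi^{-1}$ gives an isomorphism $\psi:\mathbb E\to\mathbb E^\#$. We choose the sign of the biduality isomorphism so that $\psi$ is symmetric. Since $\mathbb E$ is supported at a closed point, $(\mathbb E,\psi)$ is a symmetric space on every $U_k$.

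\step2
The map $\phi$ identifies $C/C_{\leq m}$ with the dual of the subcomplex $C_{\leq m}$. Here we use that $d$ is odd. So $C$ is the cone of a symmetric morphism, and the class of $(\mathbb E,\psi)$ in $W(U_d)$ is zero.

The complement of $U_k$ in $U_{k-1}$ is the disjoint union of the divisors $z_k=0$ and $z_k=\infty$. They are interchanged by $\sigma$. Every symmetric space supported on this complement is therefore hyperbolic. By the localization theorem, $W(U_{k-1})\to W(U_k)$ is injective. Hence the class of $(\mathbb E,\psi)$ in $W(U_0)$ is zero. That is, $\mathbb E\perp E_1\cong E_2$ with $E_1$ and $E_2$ neutral on $U_0$.

\step3
By Serre duality, a symmetric space $E$ on $U_0$ gives a nondegenerate bilinear form on the finite dimensional $\Bbbk$-vector space $H^0(U_0,E)$. If $E$ is neutral, its triangle gives an exact sequence $H^0(G)\to H^0(E)\to H^0(G)^*$. The image of the first map is then its own orthogonal.

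Let $\Lambda_i\subset H^0(E_i)$ be the subspaces obtained in this way. In $H^0(E_2)$ we have $\Lambda_1^\perp=\mathbb E\oplus\Lambda_1$, and
$$\dim(\Lambda_2\cap\Lambda_1^\perp)=\dim(\Lambda_1+\Lambda_2)^\perp=\tfrac12\dim_\Bbbk\mathbb E+\dim(\Lambda_1\cap\Lambda_2).$$
So some vector of $\Lambda_2\cap(\mathbb E\oplus\Lambda_1)$ has a nonzero component in $\mathbb E$. This component is isotropic.

\step4
We compute the form on $\mathbb E$. On the torus, the inverse of the volume $dx_1\wedge\dots\wedge dx_d$ is the fundamental class of the Koszul complex of the elements $x_i\ot1-1\ot x_i$, up to a scalar. The class of $\phi$ is a multiple of $\pi$. Hence $\psi(1)$ is a nonzero constant times $z_1\cdots z_d$ times the fundamental class of the regular sequence $z_i-t_i/z_i$. Up to a nonzero constant, the form is therefore
$$(a,b)\mapsto\operatorname{Res}\frac{ab\;dz_1\wedge\dots\wedge dz_d}{\prod_i(z_i-t_i/z_i)}=2^{-d}\,\Tr_{\mathbb E/\Bbbk}(ab).$$
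Write $a=\sum a_\epsilon z^\epsilon$, with $\epsilon\in\{0,1\}^d$ and $a_\epsilon\in\Bbbk$. The value of the form at $(a,a)$ is $\sum t^\epsilon a_\epsilon^2$. After clearing denominators, the nonzero summands have leading monomials whose exponents are distinct modulo $2$. So the sum is nonzero when $a\neq0$. This contradicts Step 3, and Theorem \ref{counter} follows.\qed

\section{Some homological algebra}\label{homalg}

\subsection{Proof of Proposition \ref{surgery}}\label{surgpf}
The bimodule $A$ has a finite resolution by finite projective bimodules, and $\Ext^i_{A^e}(A,A\ot A)=0$ for $i>d$. So its projective dimension is $d$. By Schanuel's lemma it has such a resolution $C$ of length $d$ with $C_0=A\ot A$.

Put $E=C^\dagger$. The volume is a homotopy equivalence $\pi:E\to C$. Let $\psi$ be a homotopy inverse. The flip acts trivially on Hochschild homology \cite[Proposition C.1]{VdB}, so $\pi^\dagger\simeq\pi$ and $\psi^\dagger\simeq\psi$. Consider the complex
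$$G:\quad0\to E_d\to\dots\to E_{m+1}\to G_m\to C_{m-1}\to\dots\to C_0\to0,$$
where
$$G_m=\{(x,c)\in E_m\oplus C_{m-1}\mid\pa x=\psi c,\ \pa c=0\}.$$
The maps into and out of $G_m$ are $y\mapsto(\pa y,0)$ and $(x,c)\mapsto c$.

The bimodule $G_m$ is a module of cycles in the contractible complex $\cone(\psi)$, so it is finite projective. The kernel of $G_m\to C_{m-1}$ is $\pa E_{m+1}$, because $H_m(E)=0$. Its image is $\pa C_m$, because $\psi$ is injective on homology. Thus $G$ is a resolution of $A$.

The map $\psi$ factors as $C\xrightarrow{a}G\xrightarrow{b}E$. Here $a$ is the identity in degrees $<m$, and $b$ is the identity in degrees $>m$. In degree $m$ we take $a=(\psi,\pa)$, and $b$ is the projection. Note that $b^\dagger:C\to G^\dagger$ is the identity in degrees $<m$.

Let $\phi_1:G^\dagger\to G$ be the average of $a\pi a^\dagger$ and its adjoint. It is selfadjoint and represents the volume. Moreover $\phi_1b^\dagger\simeq a\pi\psi^\dagger\simeq a$, so $\phi_1b^\dagger-a=[\pa,k]$ for some homotopy $k$. Define $k':G^\dagger_i\to G_{i+1}$ to be $k$ for $i<m$ and zero otherwise. The chain map $\kappa=[\pa,k']$ equals $\phi_1-\Id$ in degrees $<m$, and it vanishes in degrees $>m$. So $\kappa^\dagger$ vanishes in degrees $<d-m$, and in particular in degrees $<m$.

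Therefore $\phi=\phi_1-\kappa-\kappa^\dagger$ is selfadjoint, represents the volume, and is the identity in degrees $<m$. By duality it is bijective in degrees $>d-m$. The pair $(G,\phi)$ has the required properties.\qed

\subsection{Proof of Theorem \ref{class}(ii)}
Stabilization does not change the volume. Conversely, let $(C,\phi)$ and $(C',\phi')$ be selfdual resolutions with the same volume. Put $\psi=\phi^{-1}$ and $\psi'=\phi'^{-1}$. Choose a chain map $f:C\to C'$ that is the identity in degree $0$. Since the volumes agree,
$$\gamma:=\psi-f^\dagger\psi'f=[\pa,q]$$
for a homotopy $q$, which we may take to be selfadjoint. Its components are maps $q_i:C_i\to C_{d-1-i}^\vee$, for $0\leq i\leq d-1$.

Replace $f$ by $\tilde f=f+[\pa,k]$, where $k$ has a single component $C_{d-1}\to C'_d$. This does not change $f$ in degree $0$. It subtracts from $q$ the selfadjoint homotopy
$$\tfrac12\big((f+\tilde f)^\dagger\psi'k+k^\dagger\psi'(f+\tilde f)\big),$$
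whose component on $C_{d-1}$ is $\psi'k$. As $\psi'$ is bijective, we can arrange that $q_{d-1}=0$. Then $q_0=0$ as well.

Let $U$ be the direct sum, over $1\leq i\leq d-2$, of the complexes $C_i\xrightarrow{\Id}C_i$ placed in degrees $i+1$ and $i$. Since $q$ is supported on $C_1,\dots,C_{d-2}$, the map $\gamma$ factors into chain maps $C\xrightarrow{u}U\xrightarrow{v}C^\dagger$. Give $T=U\oplus U^\dagger$ the hyperbolic form. It is an acyclic selfdual complex in degrees $1,\dots,d-1$. The map $(u,\frac12v^\dagger):C\to T$ pulls its form back to $\frac12(\gamma+\gamma^\dagger)=\gamma$. Hence
$$(f,\,u,\,\tfrac12v^\dagger):\ C\to C'\oplus T$$
is a quasi-isomorphism that preserves the forms.

Since $\psi$ is bijective, this map is an isomorphism onto an orthogonal direct summand. The complement $T'$ is acyclic and selfdual. It vanishes in degree $0$, and hence in degree $d$. Thus $C\oplus T'\cong C'\oplus T$, and part (i) of the theorem completes the proof.\qed

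\end{document}
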